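\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Rel}{\operatorname{Rel}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A criterion for simultaneous popular differences]{A criterion for simultaneous popular differences of polynomial progressions in finite fields}
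\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao and Zhang proved that several polynomial progressions over $\F_p$ share a popular difference if their union has algebraic complexity at most $1$ and their spans form a direct sum. We replace both hypotheses by one weaker condition of linear algebra. This yields a classification for progressions of complexity $1$ with one linear relation each. It also yields a classification for progressions of equal length with any number of relations, provided that no relation has coefficients cancelling in pairs. For arbitrary progressions of complexity $1$ and equal length we give a necessary and sufficient analytic condition, which contains the Sidorenko property of linear systems as a special case.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Z_0[y]$ and $\Q_0[y]$ consist of the integer and the rational polynomials vanishing at $0$. A finite set $\CR\subset\Z_0[y]\setminus\{0\}$ determines a polynomial progression
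\[
x+P_1(y),\ \dots,\ x+P_k(y).
\]
Here the \emph{terms} $P_1,\dots,P_k$ are the elements of $\CR\cup\{0\}$ in some order, and $k=|\CR|+1$ is the \emph{length}. Dense sets of integers contain all such progressions, by the theorem of Bergelson and Leibman \cite{BL96}. We count them in $\F_p$ for large primes $p$. Throughout, $\CP$ is a fixed finite subset of $\Z_0[y]\setminus\{0\}$, spans of polynomials are taken over $\Q$, and $\|\cdot\|$ is the sup-norm distance to the nearest integer point.

\subsection{Popular differences}

For $f:\F_p\to[0,1]$ put
\[
I_\CR(f;y)=\E_{x\in\F_p}\prod_{j=1}^k f(x+P_j(y)).
\]
If $A\subset\F_p$ has density $\alpha$, we call $y$ \emph{$\eps$-popular} for $\CR$ when $I_\CR(1_A;y)\ge\alpha^k-\eps$. Popular differences exist for $3$-APs (Green \cite{G05}) and for $4$-APs (Green and Tao \cite{GT10}), but not for most longer linear patterns \cite{BHK,SSZ}. They exist for linearly independent polynomials by Peluse's theorem \cite{P19}. Kuca \cite{K23} obtained them for all progressions of algebraic complexity at most $1$, meaning that an identity $\sum_jQ_j(x+P_j(y))=0$ between polynomials forces $\deg Q_j\le1$ for all $j$.

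\begin{defi}[Relations and defects]
The space of \emph{relations} of $\CR$ is
\[
\Rel(\CR)=\Big\{c\in\Q^k:\ \sum_j c_j=0,\ \sum_j c_jP_j=0\Big\}.
\]
The \emph{defect} of a relation $c$ is the polynomial $D(c)=\sum_jc_jP_j^2$. The \emph{type} of $c$ is the multiset of its nonzero entries. We call $c$ \emph{balanced} if $c\ne0$ and $-c$ is a permutation of $c$.
\end{defi}

Algebraic complexity $0$ means that $\Rel(\CR)=0$. We have $\sum_jc_j(x+P_j)^2=D(c)$ for every relation $c$, and an identity of higher degree can be differentiated in $x$ until it is quadratic. Hence $\CR$ has complexity at most $1$ exactly when no nonzero relation has its defect in $\Span\CR$. For progressions $\CP_1,\dots,\CP_\ell$ we write $k_i$, $R_i$ and $D_i$ for the length, the space of relations and the defect map of $\CP_i$.

\subsection{The existence of simultaneous popular differences}

Conlon, Dong and Hong \cite{CDH} showed that if $\CP$ is linearly independent, then one difference is popular for all its subsets at once. See \cite{GG} for quantitative bounds and \cite{H} for higher dimensions. We study the following property.

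\begin{defi}\label{def:spd}
A family of subsets of $\CP$ is \emph{simultaneously popular in $\CP$} if for every $\eps>0$ there is $c>0$ such that the following holds for all large $p$ and all $A\subset\F_p$. At least $cp$ values of $y$ are $\eps$-popular for every member of the family and for every subset of $\CP$ of complexity $0$.
\end{defi}

The main theorem of Shao and Zhang \cite[Theorem 1.3]{SZ} states that $\CP_1,\dots,\CP_\ell$ are simultaneously popular in $\CP$ if $\CP$ has algebraic complexity at most $1$ and the sum $\Span\CP_1+\dots+\Span\CP_\ell$ is direct. They also give examples showing that the second hypothesis is not necessary and that the first cannot simply be deleted. We replace both by a condition on defects.

\begin{defi}[The tree condition]
Let $V$ be a subspace of $\Q_0[y]$. Order the terms of each $\CP_i$, choose an ordered basis $c_{i,1},\dots,c_{i,r_i}$ of $R_i\subset\Q^{k_i}$, and give the pair $(i,a)$ the \emph{label} $\tau(i,a)=(c_{i,1},\dots,c_{i,a})$. We say that $\CP_1,\dots,\CP_\ell$ satisfy the \emph{tree condition modulo $V$} if these choices can be made so that, for all rational $m_{i,a}$,
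\begin{equation}\label{eq:tree}
\sum_{i,a}m_{i,a}D_i(c_{i,a})\in V\quad\Longrightarrow\quad\sum_{(i,a):\,\tau(i,a)=\tau}m_{i,a}=0\ \text{ for every label }\tau.
\end{equation}
\end{defi}

Progressions of one further kind can be added to the family. For a subspace $R\subset\Q^k$ and $s\ge0$, consider the torus
\[
H_R=\Big\{v\in(\T^s)^k:\ \sum_jc_jv_j=0\text{ for all }c\in R\cap\Z^k\Big\}
\]
with its Haar probability measure. We call $\CR$ \emph{Sidorenko} if, with $R=\Rel(\CR)$, we have $\int_{H_R}\prod_jF(v_j)\,dv\ge(\int F)^k$ for all $s$ and all measurable $F:\T^s\to[0,1]$. This holds when $R$ is spanned by a balanced vector, since every term of the Fourier expansion is then nonnegative (compare \cite{FPZ}).

\begin{thm}\label{thm:exist}
Let $\CP$ be arbitrary. Let $\CS_1,\dots,\CS_n\subset\CP$, with $n\ge0$, be Sidorenko progressions of algebraic complexity at most $1$, and let $V$ be spanned by $\CP$ and the defects of all relations of the $\CS_j$. If $\CP_1,\dots,\CP_\ell\subset\CP$ satisfy the tree condition modulo $V$, then the family $\CP_1,\dots,\CP_\ell,\CS_1,\dots,\CS_n$ is simultaneously popular in $\CP$.
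\end{thm}

The case $n=0$ contains the theorem of Shao and Zhang. Indeed, suppose that $\CP$ has complexity at most $1$ and that the $\CP_i$ are merely pairwise disjoint. If $c_i\in R_i$ and $\sum D_i(c_i)\in\Span\CP$, then $\sum c_i$ vanishes as a relation of $\CP$, so every $c_i$ is zero. Thus \eqref{eq:tree} holds for any bases.

For an example in which both of their hypotheses fail, take
\[
(x,x+y,x+3y),\qquad(x+3y,x+2y,x).
\]
Both progressions have the relation $(2,-3,1)$ with defect $6y^2$, so they are simultaneously popular. This pair was left open in \cite{SZ}.

\subsection{The nonexistence of simultaneous popular differences}

In the absence of balanced relations, Theorem \ref{thm:exist} has a converse.

\begin{thm}\label{thm:converse}
In the notation of Theorem \ref{thm:exist}, suppose that each $\Rel(\CS_j)$ is spanned by a balanced vector and that no $\CP_i$ has a balanced relation. Suppose also that no nonempty type occurs among the relations of three $\CP_i$ of different lengths; this is automatic if at most two lengths are present. Then the family is simultaneously popular in $\CP$ if and only if $\CP_1,\dots,\CP_\ell$ satisfy the tree condition modulo $V$.
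\end{thm}

For example, the progressions $\{y,2y,y^3,3y^3\}$, $\{y,2y,y^5,4y^5\}$ and $\{y^3,3y^3,y^7,4y^7\}$ have no balanced relations. Any two are simultaneously popular in the union of the three: start both bases with the relation of the common triple, if there is one. All three together are not, because the basis for the first progression would have to start with both of the relations that it shares.

When each progression has one relation, no hypothesis on the lengths is needed.

\begin{thm}\label{thm:one}
Let $\CP_1,\dots,\CP_\ell\subset\CP$, where $R_i$ is spanned by a nonzero vector $c_i$, and where $\CP_i$ has complexity $1$ whenever $c_i$ is balanced. Rescale and reorder so that $c_i=c_j$ whenever $c_j$ is a multiple of a permutation of $c_i$. Then the family is simultaneously popular in $\CP$ if and only if, for all rational $m_i$,
\[
\sum_im_iD_i(c_i)\in\Span\CP\quad\Longrightarrow\quad\sum_{i:\,c_i=c}m_i=0\ \text{ for every unbalanced }c.
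\]
\end{thm}

This decides the question for all families of progressions of length at most $4$, except those containing a progression $\{aP,bP,cP\}$. Indeed, every other such progression has $\dim\Rel\le1$. If its relation is balanced, say $a(P_1-P_2)=b(P_3-P_4)$, then the defect is $a(P_1-P_2)(P_1+P_2-P_3-P_4)$. The two factors form a basis of the span of the terms, so the defect has too large a degree to lie in that span. We record two consequences.

\begin{cor}
The progressions $(x,x+Q_i(y),x+2Q_i(y))$, $1\le i\le\ell$, are simultaneously popular in their union if and only if $\sum m_iQ_i^2\in\Span(Q_1,\dots,Q_\ell)$ implies $\sum m_i=0$.
\end{cor}

For monomials $Q_i$, this says that no degree is twice another. For $Q_i=a_iy+b_iy^3$, it says that some quadratic form takes the value $1$ at every point $(a_i,b_i)$.

\begin{cor}
If $\CP$ has no balanced relation, then the family of all its subsets is simultaneously popular if and only if $\CP$ has complexity at most $1$ and every proper subset of $\CP$ is linearly independent.
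\end{cor}

\begin{proof}
Suppose that $\CR\subsetneq\CP$ is linearly dependent. Then $\CR$ and $\CP$ have a nonzero relation in common but no label in common, so this pair already fails by Theorem \ref{thm:converse}. If there is no such $\CR$, then $\dim\Rel(\CP)\le1$, and Theorem \ref{thm:exist} or Theorem \ref{thm:one} applies.
\end{proof}

Thus $\{y,2y\}$ and $\{y,2y,y^3\}$, which share popular differences by \cite[Theorem 1.5]{SZ}, cease to do so once the two-term subprogressions are included.

\subsection{An exact criterion}

A \emph{model} is a measurable function $F:\Omega\times\T^s\to[0,1]$, where $\Omega$ is a probability space. Write $\alpha(F)$ for its mean. For a $\Q$-linear map $\Lambda:\Q_0[y]\to\R^s$ put
\[
J_\CR(F;\Lambda)=\int_\Omega\int_{H_{\Rel(\CR)}}\prod_{j=1}^kF\big(u,v_j+\Lambda(P_j^2)\big)\,dv\,du.
\]
We say that $\CP_1,\dots,\CP_\ell\subset\CP$ satisfy the \emph{torus condition} if for every model $F$ there is a $\Lambda$ vanishing on $\CP$ with $J_{\CP_i}(F;\Lambda)\ge\alpha(F)^{k_i}$ for all $i$. We say that they are simultaneously popular \emph{in every Bohr set} if in Definition \ref{def:spd} one can also require $\|\gamma P(y)\|\le\eps$ for all $P\in\CP$, for any given $\gamma\in(p^{-1}\Z)^b$ with $b\le1/\eps$.

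\begin{thm}\label{thm:torus}
Let $\CP$ be arbitrary, and let each of $\CP_1,\dots,\CP_\ell\subset\CP$ have algebraic complexity at most $1$. The family is simultaneously popular in every Bohr set if and only if it satisfies the torus condition. If the $\CP_i$ have equal length, both properties are equivalent to simultaneous popularity in $\CP$.
\end{thm}

Taking $\ell=1$ gives the following.

\begin{cor}\label{cor:sid}
A progression $\CR$ of complexity at most $1$ is simultaneously popular in $\CR\cup\{P^2:P\in\CR\}$ if and only if it is Sidorenko.
\end{cor}

Our explicit criteria leave out three cases: a progression with several independent relations, one of them balanced; a type shared by three lengths, when some progression has several independent relations; and progressions of higher complexity with a balanced relation, such as $4$-APs. In particular, we do not reprove \cite[Theorem 1.4]{SZ}. Corollary \ref{cor:sid} shows that the first case contains a known difficulty. Every translation-invariant linear system of complexity $1$ comes from some $\CR$, by substituting $y^{3^r}$ for its $r$-th difference variable. A test covering all families would therefore characterize the Sidorenko systems of complexity $1$ on tori. See \cite{KLM,A22} for partial results on this problem over finite fields.

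\subsection{Proof outline and organization of the paper}

The argument of \cite{SZ} uses $U^2$ regularity and controls averages over $y$. We use $U^3$ regularity, recalled in Section \ref{sec:prelim}, to describe $I_\CR(1_A;y)$ for individual $y$. That such counts are governed by $2$-step nilsequences goes back to Bergelson, Host and Kra \cite{BHK}. In Section \ref{sec:transfer} we show that each tuple of values $J_{\CP_i}(F;\Lambda)$ is approximately attained for a positive proportion of $y$. In Section \ref{sec:greedy} we construct $\Lambda$ one label at a time, which proves Theorem \ref{thm:exist}.

As in \cite{SZ}, the counterexamples come from functions of linear and quadratic phases. Section \ref{sec:weyl} computes their counts and proves Theorem \ref{thm:torus}. Section \ref{sec:one} prescribes these counts by a perturbation and proves Theorem \ref{thm:one}; the independent phases used there are in the spirit of \cite{FPZ}. Section \ref{sec:several} proves Theorem \ref{thm:converse} by building a signed measure whose marginals can only fit together along a tree.

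\section{Preliminaries}\label{sec:prelim}

We write $e(t)=\exp(2\pi it)$.

\begin{prop}\label{prop:U3}
Let $\CR$ have algebraic complexity at most $1$ and let $\delta>0$. There is $\delta'>0$ such that, for large $p$ and $1$-bounded $f_1,\dots,f_k:\F_p\to\R$ with $\min_j\|f_j\|_{U^3}\le\delta'$,
\[
\E_y\Big|\E_x\prod_jf_j(x+P_j(y))\Big|^2\le\delta.
\]
\end{prop}

\begin{proof}
For $1$-bounded $g_j$, the average $\E_{x,y}\prod_jg_j(x+P_j(y))$ tends to $0$ as $p\to\infty$ and $\min_j\|g_j\|_{U^2}\to0$. This follows from \cite[Corollary 1.15(i)]{K23} and \cite[Theorem 1.1.5]{M21}; see \cite[Theorem 2.2 and Proposition 2.3]{SZ}. Expand the square, apply this to $g_j(x)=f_j(x)f_j(x+h)$, and use $\E_h\|g_j\|_{U^2}^4=\|f_j\|_{U^3}^8$.
\end{proof}

In Mal'cev coordinates, a filtered nilmanifold $G/\Gamma$ of degree $2$ has $G=\R^d\times\R^s$, $\Gamma=\Z^d\times\Z^s$ and
\begin{equation}\label{eq:law}
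(u,v)(u',v')=(u+u',\,v+v'+\omega(u,u')),\qquad\omega(u,u')=\sum_{i>j}u_iu'_j\,\omega_{ij},
\end{equation}
where $\omega_{ij}\in\Z^s$. Let $C\subset\R^s$ be the real span of the $\omega_{ij}$. The unit cube is a fundamental domain, on which Haar measure is Lebesgue measure. Only finitely many $(d,s,\omega)$ have complexity at most $M$. A polynomial sequence for this filtration has the form
\[
g(x)=(\theta_0+\theta x,\ \beta_0+\beta_1x+\beta x^2).
\]
We call it \emph{$K$-irrational} if $\xi\cdot\theta\notin\Z$ and $\zeta\cdot\beta\notin\Z$ for all nonzero $\xi\in\Z^d$ and $\zeta\in\Z^s\cap C^\perp$ of $\ell^1$ norm at most $K$. The second Taylor coefficient of $g$ is
\[
\beta^*=2\beta-\omega(\theta,\theta),
\]
so this property follows from $K$-irrationality in the sense of Candela and Sisask. We use the degree $2$ case of their periodic version \cite[Theorem 5.1]{CS} of the regularity lemma of \cite{GT10}.

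\begin{prop}\label{prop:reg}
Let $\eps>0$ and let $\mathcal F:\R_+\to\R_+$ be increasing. For every large prime $p$ and every $f:\F_p\to[0,1]$ there are $M=O_{\eps,\mathcal F}(1)$ and a decomposition $f=f_{\rm nil}+f_{\rm sml}+f_{\rm unf}$ into $1$-bounded real functions such that:
\begin{enumerate}
\item[(a)] $f_{\rm nil}(x)=F(g(x)\Gamma)$, where $G/\Gamma$ has degree $2$ and complexity at most $M$, $F:G/\Gamma\to[0,1]$ is $M$-Lipschitz, $g(x)\Gamma$ is $p$-periodic, and $g$ is $\mathcal F(M)$-irrational;
\item[(b)] $\|f_{\rm sml}\|_2\le\eps$ and $\|f_{\rm unf}\|_{U^3}\le1/\mathcal F(M)$.
\end{enumerate}
\end{prop}

The next statement is the equidistribution theorem of Green and Tao \cite[Theorem 2.9]{GT12}, with the length of the interval tending to infinity.

\begin{prop}\label{prop:equi}
Fix $G/\Gamma$ as in \eqref{eq:law}, a continuous function $\Xi$ on $G/\Gamma$, a degree bound, and $\delta>0$. There is $K$ such that every $h:\Z\to G$ whose coordinates are polynomials within the degree bound has one of the following properties. Either
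\[
\limsup_{N\to\infty}\Big|\E_{1\le x\le N}\Xi(h(x)\Gamma)-\int\Xi\Big|\le\delta,
\]
or $(\xi,\zeta)\cdot h(x)$ is constant modulo $1$ for some nonzero $(\xi,\zeta)\in\Z^d\times(\Z^s\cap C^\perp)$ of norm at most $K$.
\end{prop}

\section{From polynomial progressions to tori}\label{sec:transfer}

In this section we prove one direction of Theorem \ref{thm:torus}.

\begin{thm}\label{thm:transfer}
If $\CP_1,\dots,\CP_\ell\subset\CP$ each have complexity at most $1$ and satisfy the torus condition, then they are simultaneously popular in every Bohr set.
\end{thm}

The main step is the case of a nilsequence.

\begin{prop}\label{prop:nil}
Assume the torus condition. For all $M$ and $\eps>0$ there are $K$ and $c>0$ with the following property. Let $f(x)=F(g(x)\Gamma)$ be as in Proposition \ref{prop:reg}(a), but with $g$ assumed $K$-irrational, and let $\gamma\in(p^{-1}\Z)^b$ with $b\le1/\eps$. Then at least $cp$ values of $y\in\F_p$ satisfy $\|\gamma P(y)\|\le\eps$ for all $P\in\CP$ and $I_{\CP_i}(f;y)\ge(\E f)^{k_i}-\eps$ for all $i$.
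\end{prop}

Suppose that this fails. Take a sequence of counterexamples in which $K\to\infty$ and the proportion of good $y$ tends to $0$. We suppress the index of the sequence. The word \emph{fixed} means independent of this index, and $o(1)$ refers to the limit along the sequence.

By passing to a subsequence, applying Arzel\`a--Ascoli and halving $\eps$, we may assume that $G/\Gamma$, $b$ and $F$ are fixed. Multiplying $g(x)$ on the right by $(-\lfloor\theta\rfloor x,0)\in\Gamma$ changes $\beta$ by an element of $C$, so we may also assume that $\theta\in[0,1)^d$. We view $F$ as a model on $[0,1)^d\times\T^s$ and take $\Lambda$ from the torus condition. Proposition \ref{prop:equi} and irrationality give $\E f=\alpha(F)+o(1)$.

\subsection{Joint distribution of the parameters}

Call a real vector $\vartheta$, depending on the index, \emph{independent} if for every fixed nonzero integer vector $\xi$ we eventually have $\xi\cdot\vartheta\notin\Z$. Thus $\theta$ is independent. Go through the coordinates of $\beta$, $\beta^*$ and $\gamma$ one at a time. If appending the coordinate preserves independence, append it. Otherwise pass to a subsequence on which a fixed relation involving it holds. This produces an independent $\vartheta\in\R^{d'}$ whose first $d$ coordinates are $\theta$, a fixed integer $t\ge1$, and fixed integer matrices $N_1,N_2,N_3$ with
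\begin{equation}\label{eq:N}
t\beta\equiv N_1\vartheta,\qquad t\beta^*\equiv N_2\vartheta,\qquad t\gamma\equiv N_3\vartheta\pmod 1.
\end{equation}
By irrationality, $\zeta^{T}N_1\ne0$ and $\zeta^{T}N_2\ne0$ for every nonzero $\zeta\in\Z^s\cap C^\perp$. In particular
\begin{equation}\label{eq:split}
\R^s=\operatorname{im}N_1+C.
\end{equation}

Let $E_1,\dots,E_{m'}$ be a $\Z$-basis of the polynomials in $\Z_0[y]$ of degree at most $2\max_{P\in\CP}\deg P$, chosen so that $E_1,\dots,E_m$ is a basis of $\Z_0[y]\cap\Span\CP$. For $y\in t\N$ the numbers $n_r=E_r(y)/t$ are integers. Write
\[
\vartheta n_r=\kappa_r+\phi_r,\qquad\kappa_r\in\Z^{d'},\quad\phi_r\in[0,1)^{d'}.
\]
A bar will denote the first $d$ coordinates. For $r,r'\le m$ and $1\le j<i\le d$, let $z_{r,r',i,j}$ be the fractional part of $-\phi_{r,i}\kappa_{r',j}$. We read these bracket polynomials as coordinates on a nilmanifold, as in \cite{BL07}.

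\begin{lmm}\label{lem:param}
For every fixed box in the unit cube, the set of $y$ for which $(\phi,z)$ lies in the box has upper and lower density in $t\N$ equal to the volume of the box plus $o(1)$.
\end{lmm}

\begin{proof}
Consider the group \eqref{eq:law} with first coordinates $u_{r,i}$ ($r\le m'$, $i\le d'$), ordered first by $i$, and with bilinear map $(u_{r,i}u'_{r',j})_{r,r'\le m,\ j<i\le d}$. Its space $C$ is the whole second factor. The point $((\vartheta n_r)_r,0)$ is represented in the unit cube by $(\phi,z)$.

By Proposition \ref{prop:equi}, it suffices to show that for fixed integer vectors $\xi_r$, not all zero, the polynomial $\sum_r(\xi_r\cdot\vartheta)n_r$ is eventually nonconstant modulo $1$ on $t\N$. The $n_r$ are linearly independent integer polynomials in $y/t$ with no constant term. So constancy would make a fixed nonzero multiple of each $\xi_r\cdot\vartheta$ an integer, contrary to independence.
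\end{proof}

For $r\le m$ define
\[
\rho_r=\beta^*E_r(y)+t\,\omega(\theta,\bar\phi_r)-t\,\omega(\bar\phi_r,\theta)\in\R^s.
\]

\begin{lmm}\label{lem:x}
Fix a continuous function $\Xi$ on $G/\Gamma\times(\T^s)^m$ and $\delta>0$. For all $y\in t\N$ outside a set of upper density $o(1)$, and all $\sigma_1,\dots,\sigma_m\in\R^s$,
\[
\limsup_{N\to\infty}\Big|\E_{1\le x\le N}\Xi\big(g(x)\Gamma,(x\rho_r+\sigma_r)_{r\le m}\big)-\int\Xi\Big|\le\delta.
\]
\end{lmm}

\begin{proof}
By Proposition \ref{prop:equi}, it is enough to fix a nonzero integer vector $(\xi,\zeta,\zeta_1,\dots,\zeta_m)$ with $\zeta\perp C$, and to bound the density of those $y$ for which $(\xi,\zeta)\cdot g(x)+x\sum_r\zeta_r\cdot\rho_r$ is constant modulo $1$. Irrationality first forces $\zeta=0$, by the quadratic coefficient, and then forces $\zeta_r\ne0$ for some $r$. By \eqref{eq:N}, constancy now says that $L(\phi)\in\Z-\xi\cdot\theta$, where
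\[
L(\phi)=\sum_{r\le m}\zeta_r\cdot\big(N_2\phi_r+t\,\omega(\theta,\bar\phi_r)-t\,\omega(\bar\phi_r,\theta)\big).
\]

The linear form $L$ has bounded coefficients, and it is eventually nonzero. To see this, take $r$ with $\zeta_r\ne0$. If $\zeta_r\perp C$, then the coefficient vector of $\phi_r$ is $\zeta_r^TN_2\ne0$. Otherwise $\zeta_r\cdot\omega_{ij}\ne0$ for some $i>j$. The coefficient of $\phi_{r,j}$ is then an integer plus $\xi'\cdot\theta$, for a fixed integer vector $\xi'$ with $\xi'_i=t\zeta_r\cdot\omega_{ij}\ne0$.

Hence $\phi$ lies on one of $O(1)$ hyperplanes. If the unit cube is cut into cubes of side $1/N$, these hyperplanes meet a proportion $O(1/N)$ of them. Since $N$ is arbitrary, Lemma \ref{lem:param} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:nil}}

By \eqref{eq:split} we can write $\Lambda=\Lambda_1+\Lambda_2$, where both summands vanish on $\CP$, $\Lambda_1$ has values in $\operatorname{im}N_1$, and $\Lambda_2$ has values in $C$. Choose fixed real $\phi^*$ and $z^*$ with
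\[
N_1\phi^*_r=\Lambda_1(E_r),\qquad t^2\sum_{i>j}z^*_{r,r',i,j}\,\omega_{ij}=\Lambda_2(E_rE_{r'}),
\]
taking $\phi^*_r=0$ for $r\le m$. Fix a small $\delta>0$. Let $Y$ be the set of $y\in t\N$ such that $\phi_r\in[0,\delta)^{d'}$ for $r\le m$ and all other coordinates of $(\phi,z)$ are within $\delta$ of those of $(\phi^*,z^*)$ modulo $1$. By Lemma \ref{lem:param}, the lower density of $Y$ is eventually at least a fixed positive number.

Let $y\in Y$ and $P=\sum_{r\le m}a_rE_r\in\CP\cup\{0\}$, and put $n=P(y)$. By \eqref{eq:N} we have $\|\gamma n\|=O(\delta)$. Also $\theta n=\kappa+\phi$, where now
\[
\kappa=t\sum_ra_r\bar\kappa_r\in\Z^d,\qquad\phi=t\sum_ra_r\bar\phi_r=O(\delta).
\]
The group law gives $g(x+n)=(\phi,w)\,g(x)\,(\kappa,0)$, where
\[
w=x\big(2\beta n-\omega(\phi,\theta)-\omega(\theta,\kappa)\big)+\big(\beta_1n-\omega(\phi,\theta_0)-\omega(\theta_0,\kappa)\big)+\big(\beta n^2-\omega(\phi,\kappa)\big).
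\]
Substituting $\kappa=\theta n-\phi$ shows that the first bracket is $\sum_ra_r\rho_r$. The second is $\sum_ra_r\sigma_r$, for some $\sigma_r$ independent of $x$ and $P$. For the third, write $P^2=\sum_{r\le m'}b_rE_r$. Modulo $1$ we have
\begin{align*}
\beta n^2&\equiv\sum_rb_rN_1\phi_r\equiv\Lambda_1(P^2)+O(\delta),\\
-\omega(\phi,\kappa)&\equiv t^2\sum_{r,r'}a_ra_{r'}\sum_{i>j}z_{r,r',i,j}\,\omega_{ij}\equiv\Lambda_2(P^2)+O(\delta).
\end{align*}
Since $G/\Gamma$ is compact, it follows that, uniformly in $x$,
\begin{equation}\label{eq:approx}
f(x+P(y))=F\Big(\Big(0,\ \sum_ra_r(x\rho_r+\sigma_r)+\Lambda(P^2)\Big)g(x)\Gamma\Big)+o_{\delta\to0}(1).
\end{equation}

Multiply \eqref{eq:approx} over the terms $P$ of $\CP_i$ and apply Lemma \ref{lem:x}. The homomorphism
\[
(v,w_1,\dots,w_m)\mapsto\Big(v+\sum_ra_r(P)w_r\Big)_P
\]
maps $(\T^s)^{m+1}$ onto $H_{R_i}$, since its image and $H_{R_i}$ have the same annihilator. The resulting integral is therefore $J_{\CP_i}(F;\Lambda)$. Thus, for all $y\in Y$ outside a set of upper density $o(1)$, and for all $i$,
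\[
I_{\CP_i}(f;y)\ge J_{\CP_i}(F;\Lambda)-o_{\delta\to0}(1)\ge\alpha(F)^{k_i}-o_{\delta\to0}(1).
\]
For small $\delta$ these $y$ are good. Goodness is $p$-periodic in $y$, so the proportion of good $y\in\F_p$ is bounded away from $0$. This contradiction proves the proposition.

\subsection{Deduction of Theorem \ref{thm:transfer}}

If $\Rel(\CR)=0$, then Jensen's inequality gives, for every $\Lambda$,
\begin{equation}\label{eq:jensen}
J_\CR(F;\Lambda)=\int_\Omega\Big(\int_{\T^s}F(u,v)\,dv\Big)^kdu\ge\alpha(F)^k.
\end{equation}
We may therefore add all subsets of $\CP$ of complexity $0$ to the family.

Apply Proposition \ref{prop:reg} to $1_A$, with $\mathcal F(M)$ at least the constant $K$ of Proposition \ref{prop:nil}. Let $c(M)$ be the proportion given by that proposition. The difference $I_{\CP_i}(1_A;y)-I_{\CP_i}(f_{\rm nil};y)$ is a sum of $2k_i$ averages, each with a factor $f_{\rm sml}$ or $f_{\rm unf}$. Those with $f_{\rm sml}$ are at most $\eps$ in size for every $y$. If $\mathcal F$ grows fast enough, Proposition \ref{prop:U3} shows that all those with $f_{\rm unf}$ are at most $\eps$ in size outside a set of $c(M)p/2$ values of $y$, and we also have $|\E f_{\rm nil}-\alpha|\le2\eps$. Hence at least $c(M)p/2$ values of $y$ satisfy the Bohr condition and are $O(\eps)$-popular for every $\CP_i$. Since $M=O_\eps(1)$, rescaling $\eps$ finishes the proof.

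\section{Simultaneous popular differences on tori}\label{sec:greedy}

In this section we prove Theorem \ref{thm:exist}. For each $i$ the labels $\tau(i,1),\tau(i,2),\dots$ are distinct. So \eqref{eq:tree} shows that no nonzero relation of $\CP_i$ has its defect in $V$, and $\CP_i$ has complexity at most $1$. By Theorem \ref{thm:transfer} it remains to verify the torus condition.

Fix a model $F$ of mean $\alpha$. For a subspace $R\subset\Q^k$ and a $\Q$-linear map $\varphi:R\to\R^s$, choose $q\in(\R^s)^k$ with $\varphi(c)=\sum_jc_jq_j$ on $R$, and put
\[
J(R,\varphi)=\int_\Omega\int_{H_R}\prod_jF(u,v_j+q_j)\,dv\,du.
\]
This does not depend on the choice of $q$, and $J_{\CP_i}(F;\Lambda)=J(R_i,\Lambda\circ D_i)$.

\begin{lmm}\label{lem:extend}
If $R'\subset R$, then every linear $\varphi':R'\to\R^s$ has a linear extension $\varphi$ to $R$ with $J(R,\varphi)\ge J(R',\varphi')$.
\end{lmm}

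\begin{proof}
Let $q$ represent $\varphi'$. Since $H_R\subset H_{R'}$, the number $J(R',\varphi')$ is the average over $v'\in H_{R'}$ of $\int_\Omega\int_{H_R}\prod_jF(u,v_j+v'_j+q_j)\,dv\,du$. Choose $v'$ for which this integral is at least its average. The group $H_{R'}$ is connected, so $v'$ has a real lift $\tilde v$ annihilated by $R'$. Let $\varphi$ be the map represented by $q+\tilde v$.
\end{proof}

For the zero subspace we have $J\ge\alpha^k$, as in \eqref{eq:jensen}. By Lemma \ref{lem:extend} and induction on $a$, we can attach to every label $\tau=(c_1,\dots,c_a)$, with $c_1,\dots,c_a\in\Q^k$, a linear map $\varphi_\tau$ on its span. This map extends the one attached to $(c_1,\dots,c_{a-1})$ and satisfies $J(\Span\tau,\varphi_\tau)\ge\alpha^k$.

The vector $\varphi_{\tau(i,a)}(c_{i,a})$ depends only on the label $\tau(i,a)$. By \eqref{eq:tree} there is therefore a linear map $\Lambda$ that vanishes on $V$ and satisfies
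\[
\Lambda(D_i(c_{i,a}))=\varphi_{\tau(i,a)}(c_{i,a})\qquad\text{for all }i,a.
\]
Then $\Lambda\circ D_i=\varphi_{\tau(i,r_i)}$, so $J_{\CP_i}(F;\Lambda)\ge\alpha^{k_i}$. Finally, $\Lambda$ vanishes on the defects of $\CS_j$. The Sidorenko inequality for each $F(u,\cdot)$, followed by Jensen's inequality, gives $J_{\CS_j}(F;\Lambda)\ge\alpha^{|\CS_j|+1}$. This proves Theorem \ref{thm:exist}.

\section{Constructions from linear and quadratic phases}\label{sec:weyl}

Let $1\le s\le d$ and let $F:\T^d\times\T^s\to[0,1]$ be continuous with mean $\alpha$. From now on a bar denotes the first $s$ coordinates. For a homomorphism $\lambda:\Z_0[y]\to\T^d$ put
\[
W_\CR(F;\lambda)=\int_{\T^d}\int_{H_{\Rel(\CR)}}\prod_jF\big(u+\lambda(P_j),\,v_j+\bar\lambda(P_j^2)\big)\,dv\,du.
\]
Only polynomials of bounded degree matter, so we may regard $\lambda$ as a point of a compact torus, on which $W_\CR$ is continuous.

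\begin{lmm}\label{lem:weyl}
Let $\delta>0$. For large $p$ there are $\beta\in\Z^d$ and a set $A\subset\F_p$ of density within $\delta$ of $\alpha$ such that, with $\lambda_y(P)=\beta P(y)/p$,
\[
|I_\CR(1_A;y)-W_\CR(F;\lambda_y)|\le\delta
\]
for all $\CR\subset\CP$ and all but $O_{F,\CP,\delta}(1)$ values of $y$.
\end{lmm}

\begin{proof}
By uniform approximation we may assume that $F$ is a trigonometric polynomial. Let $\beta=(1,N,\dots,N^{d-1})$ for a large constant $N$, and let $f(x)=F(\beta x/p,\bar\beta x^2/p)$. Expand $I_\CR(f;y)$ into terms with frequencies $(m_j,n_j)\in\Z^d\times\Z^s$. By the Gauss sum estimate, a term is $O(p^{-1/2})$ unless
\[
\bar\beta\cdot\sum_jn_j\equiv0\qquad\text{and}\qquad\beta\cdot\sum_jm_j+2\sum_j(\bar\beta\cdot n_j)P_j(y)\equiv0\pmod p.
\]
For large $N$ and $p$, the first congruence means that $\sum n_j=0$. The second has $O(1)$ solutions $y$ unless $\sum m_j=0$ and $\sum n_jP_j=0$. The terms satisfying these three equations form the Fourier expansion of $W_\CR(F;\lambda_y)$. Similarly $\E f=\alpha+o(1)$.

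Now put each $x$ in $A$ independently with probability $f(x)$. For all but $O(1)$ values of $y$, the elements of $\CP\cup\{0\}$ take distinct values at $y$. By the bounded differences inequality \cite{McD}, with high probability $A$ has density $\E f+o(1)$ and $I_\CR(1_A;y)=I_\CR(f;y)+o(1)$ for all such $y$.
\end{proof}

Combining this with compactness gives the test that we shall use.

\begin{cor}\label{cor:fail}
Suppose that for every $\lambda$ we have $W_\CR(F;\lambda)<\alpha^{|\CR|+1}$ for some $\CR$ that is either a member of the family or a singleton $\{P\}\subset\CP$. Then the family is not simultaneously popular in $\CP$.
\end{cor}

\subsection{Proof of Theorem \ref{thm:torus}}

In view of Theorem \ref{thm:transfer}, suppose that the torus condition fails for a model $F_0$. The numbers $J_{\CP_i}(F_0;\Lambda)$ depend continuously on $\Lambda$ through a compact torus, so the failure is by a uniform margin. Each $J_{\CP_i}$ is $k_i$-Lipschitz in $F_0$ for the $L^1$ norm. We may therefore assume first that $\Omega$ is finite and $F_0$ is bounded away from $0$. After representing $\Omega$ by arcs of $\T$ and convolving with an approximate identity, we may assume that $F_0$ is continuous on $\T\times\T^s$.

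Choose $t\ge1$ such that $t(\Z_0[y]\cap\Span\CP)$ lies in the group generated by $\CP$. Put $d=s$ and $F(u,v)=F_0(u_1,tv)$. If $\lambda$ vanishes on $\CP$, then $t\lambda$ lifts to a linear map $\Lambda$ vanishing on $\CP$, and $W_{\CP_i}(F;\lambda)=J_{\CP_i}(F_0;\Lambda)$. By compactness there is $\rho>0$ such that
\begin{equation}\label{eq:local}
\min_i\big(W_{\CP_i}(F;\lambda)-\alpha(F)^{k_i}\big)\le-\rho\qquad\text{whenever }\|\lambda(P)\|\le\rho\text{ for all }P\in\CP.
\end{equation}
Lemma \ref{lem:weyl}, with $\gamma=\beta/p$, shows that the family is not simultaneously popular in every Bohr set.

Now let all lengths equal $k$. At the stage where $\Omega$ is finite, put $a(u)=\int F_0(u,v)\,dv$ and $\sigma=\frac12\min a$. Replace $F_0$ by $\sigma F_0/a$, and the measure $du$ by $a^k\,du/\int a^k$. This multiplies every $J_{\CP_i}$ by $\sigma^k/\int a^k\le\sigma^k/\alpha(F_0)^k$, so the torus condition still fails. We thus obtain \eqref{eq:local} for a function $F\le\frac12$ with $\int F(u,v)\,dv=\sigma$ for all $u$.

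Let $\psi$ be a continuous probability density on $\T^d$ supported in $\|u\|\le\rho/2$. For small $\eta>0$ put $F'=(1+\eta(\psi(u)-1))F$, which again has mean $\sigma$. If $\|\lambda(P)\|>\rho$ for some $P\in\CP$, then $W_{\{P\}}(F';\lambda)=\sigma^2(1-\eta^2)$. Otherwise \eqref{eq:local} gives $W_{\CP_i}(F';\lambda)<\sigma^k$ for some $i$. Corollary \ref{cor:fail} completes the proof.

\section{Constructions for progressions with one relation}\label{sec:one}

In this section and the next, no $\CP_i$ has a balanced relation, and each $\Rel(\CS_j)$ is spanned by a balanced primitive integer vector $b_j$. Let $V_\Z$ be the group generated by $\CP$ and the defects $D(b_j)$, so that $V=\Span V_\Z$. Write $R_i^\Z=R_i\cap\Z^{k_i}$.

\subsection{Prescribing the counts}

Let $\Phi_0,\Phi_1$ be complex functions on the types of nonzero integer vectors, with $\Phi_\nu(-\tau)=\overline{\Phi_\nu(\tau)}$. We write $\Phi_\nu(c)$ for the value at the type of $c$. For a homomorphism $\lambda:\Z_0[y]\to\T$ put
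\begin{equation}\label{eq:Psi}
\Psi_i(\lambda)=\sum_{0\ne c\in R_i^\Z}\big(\Phi_0(c)+k_i\Phi_1(c)\big)\,e\big(\lambda(D_i(c))\big).
\end{equation}

\begin{prop}\label{prop:prescribe}
Suppose that the series \eqref{eq:Psi} converge absolutely and that $\min_i\Psi_i(\lambda)<0$ for every $\lambda$ vanishing on $V_\Z$. Then the family $\CP_1,\dots,\CP_\ell,\CS_1,\dots,\CS_n$ is not simultaneously popular in $\CP$.
\end{prop}

\begin{proof}
By compactness we may truncate $\Phi_0,\Phi_1$ to finite support and find $\delta>0$ such that
\begin{equation}\label{eq:margin}
\min_i\Psi_i(\lambda)\le-\delta\quad\text{if }\|\lambda(P)\|\le\delta\text{ for all }P\in\CP\text{ and }\|\lambda(D(b_j))\|\le\delta\text{ for all }j.
\end{equation}
The Poisson kernel tends to $0$ uniformly away from the origin. So we can choose $r\in(0,1)$ close to $1$, and then $L$ large, such that for all $j$
\begin{equation}\label{eq:poisson}
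\sum_{0<|h|\le L/\|b_j\|_\infty}r^{|h|\|b_j\|_1}e(hq)\le-\tfrac12\qquad\text{when }\|q\|\ge\delta.
\end{equation}
We also take $L$ at least as large as the absolute value of every entry in the supports of $\Phi_0$ and $\Phi_1$.

Let $d=2L$ and $s=1$, and write $u=(u_h,u'_h)_{1\le h\le L}\in\T^d$. Define
\[
z_h(u)=\frac{r^h}{8L}\big(e(u_h)-e(u'_h)\big),\qquad z_{-h}=\overline{z_h}\qquad(1\le h\le L),
\]
and $z_h=0$ for $|h|>L$. For an integer vector $c$ of type $\tau$, put $Z_c=Z_\tau=\prod_{c_j\ne0}z_{c_j}$. We use three facts.
\begin{enumerate}
\item[(i)] If $c\ne0$ is unbalanced, then $\int\prod_{c_j\ne0}z_{c_j}(u+t_j)\,du=0$ for all shifts $t_j$. Indeed, some $h$ and $-h$ occur in $c$ with different multiplicities. Translating $u_h$ and $u'_h$ together then multiplies the integrand by a nontrivial character.
\item[(ii)] For $0<|h|\le L/\|b_j\|_\infty$ we have $\int Z_{hb_j}=C_jr^{|h|\|b_j\|_1}$, where $C_j>0$ does not depend on $h$.
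\item[(iii)] The functions $Z_\tau$, for distinct multisets $\tau$ with entries in $[-L,L]\setminus\{0\}$, are linearly independent. Indeed, they are distinct monomials in the $z_h$ and $\overline{z_h}$, and the image of $(z_1,\dots,z_L)$ has interior in $\C^L$.
\end{enumerate}
By (iii) there are trigonometric polynomials $g_0,g_1$ on $\T^d$ with $\int g_1=0$ and
\[
\int g_1Z_\tau=\Phi_1(\tau),\qquad\int g_0Z_\tau=\Phi_1(\tau)+\frac{\Phi_0(\tau)}{|\tau|}
\]
for the finitely many types $\tau$ of nonzero vectors in $\bigcup_iR_i^\Z$ with entries in $[-L,L]$. By the symmetry of $\Phi_0$ and $\Phi_1$ we may pass to real parts.

Put $K=3\|g_1\|_\infty+1$. Implied constants may depend on everything chosen so far. Choose $\rho\in(0,\delta)$ small, and a continuous probability density $\psi$ on $\T^d$ supported in $\|u\|\le\rho/2$. Then choose $\eta>0$ small in terms of $\psi$. Let $g=g_1+K(\psi-1)$ and
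\[
F(u,v)=\frac12\Big(1+\eta g(u)+\big(1+\eta g_0(u)\big)\sum_{h\ne0}z_h(u)e(hv)\Big).
\]
This function has values in $[0,1]$ and mean $\frac12$. For $\CR\subset\CP$ and $\lambda:\Z_0[y]\to\T^d$, with $t_j=\lambda(P_j)$, the Fourier expansion in $v$ gives
\begin{equation}\label{eq:expand}
2^kW_\CR(F;\lambda)=\sum_{c\in\Rel(\CR)\cap\Z^k}e\big(\bar\lambda(D(c))\big)\int\prod_{c_j=0}(1+\eta g)(u+t_j)\prod_{c_j\ne0}\big((1+\eta g_0)z_{c_j}\big)(u+t_j)\,du.
\end{equation}
We verify the hypothesis of Corollary \ref{cor:fail} in three cases.

Suppose first that $\|\lambda(P)\|>\rho$ for some $P\in\CP$. Then $\psi$ and its translate by $\lambda(P)$ have disjoint supports, so
\[
4W_{\{P\}}(F;\lambda)=1+\eta^2\int g(u)g(u+\lambda(P))\,du\le1+\eta^2\big(-K^2+2K\|g_1\|_\infty+\|g_1\|_\infty^2\big)<1.
\]

From now on assume that $\|\lambda(P)\|\le\rho$ for all $P\in\CP$. Suppose next that $\|\bar\lambda(D(b_j))\|>\delta$ for some $j$. Then \eqref{eq:expand}, (ii) and \eqref{eq:poisson} give
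\[
2^{|\CS_j|+1}W_{\CS_j}(F;\lambda)\le1-C_j/2+O(\rho)+O_\psi(\eta)<1.
\]

In the remaining case, expand \eqref{eq:expand} for $\CR=\CP_i$ in powers of $\eta$. By (i), the constant term is $1$. The vector $c=0$ contributes nothing to the linear term, because $\int g=0$. Now take a nonzero $c$ of type $\tau$. The $z_h$ and $g_0$ are Lipschitz and $\|g\|_1=O(1)$, so the linear term of its integral is
\[
(k_i-|\tau|)\int gZ_\tau+|\tau|\int g_0Z_\tau+O(\rho).
\]
We have $Z_\tau(0)=0$ and $\int Z_\tau=0$, so $\int(\psi-1)Z_\tau=O(\rho)$. The last display therefore equals $\Phi_0(\tau)+k_i\Phi_1(\tau)+O(\rho)$. Hence
\[
2^{k_i}W_{\CP_i}(F;\lambda)=1+\eta\big(\Psi_i(\bar\lambda)+O(\rho)\big)+O_\psi(\eta^2),
\]
and by \eqref{eq:margin} this is less than $1$ for some $i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}

Rename the progressions with a balanced relation as $\CS_1,\dots,\CS_n$, and keep the names $\CP_i$ for the others. The condition in the theorem is then \eqref{eq:tree} modulo $V$ for the bases $(c_i)$. So it is sufficient, by Theorem \ref{thm:exist}.

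Suppose that it fails. Rescaling each class of equal vectors, we may assume that the $c_i$ are primitive integer vectors and that the type of $c_i$ is never the type of any $-c_j$. The class of $c_i$ is determined by its type and its length. Clearing denominators, we find integers $m_i$ with $\sum m_iD_i(c_i)\in V_\Z$ whose sum over some class is nonzero. Taking the longest such class, we find a type $\tau$ and a number $k_0\in\frac12+\Z$ such that
\[
N:=\sum_{i\in I}m_i\ne0,\qquad\text{where }I=\{i:\ c_i\text{ has type }\tau\text{ and }k_i>k_0\}.
\]

Let $\theta=1/(2N)$, and let $\psi$ be a smooth probability density on $\T$ supported in $\|q\|<1/(2\sum|m_i|)$. For nonzero integers $h,h'$, the vectors $hc_i$ and $h'c_j$ have the same type only if $h=h'$ and $c_i,c_j$ have the same type. We can therefore choose $\Phi_0,\Phi_1$ so that, with $q_i=\lambda(D_i(c_i))$,
\[
\Psi_i(\lambda)=\begin{cases}(\frac12+k_i-k_0)\psi(q_i-\theta)+(\frac12-k_i+k_0)\psi(q_i)-1,&\text{if }c_i\text{ has type }\tau,\\ \psi(q_i)-1,&\text{otherwise.}\end{cases}
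\]
If $\Psi_i(\lambda)\ge0$ for all $i$, then $q_i-\theta$ lies in the support of $\psi$ for $i\in I$, and $q_i$ lies in it for $i\notin I$. This gives $\|\sum m_iq_i-\frac12\|<\frac12$. But $\sum m_iq_i=0$ when $\lambda$ vanishes on $V_\Z$. Proposition \ref{prop:prescribe} now completes the proof.

\section{Constructions for progressions with several relations}\label{sec:several}

In this section we prove Theorem \ref{thm:converse}. Let $X$ be a finite-dimensional rational vector space and let $X^*=\operatorname{Hom}_\Q(X,\R)$. For a finitely supported signed measure $\mu$ on $X^*$ and a subspace $R\subset X$, let $\mu_R$ be the image of $\mu$ under restriction to $R$. An \emph{atom} is a point of nonzero mass.

Given subspaces $R_1,\dots,R_\ell\subset X$ and $\Q$-linear maps $\pi_i:R_i\to\R$, put
\[
T_{ij}=\{t\in R_i\cap R_j:\ \pi_i(t)=\pi_j(t)\}.
\]
We call $(\pi_i)$ \emph{separated} if
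\begin{equation}\label{eq:sep}
\pi_i(t)\notin\sum_{j:\,t\notin T_{ij}}\pi_j(R_j)\qquad\text{for all }i\text{ and all nonzero }t\in R_i.
\end{equation}

\subsection{A signed measure with separated marginals}

\begin{lmm}\label{lem:measure}
Let $\CL$ be a finite family of subspaces of $X$ and let $\ell\ge1$. There is a finitely supported signed measure $\mu$ on $X^*$, of total mass $1$, with the following property. Whenever $R_1,\dots,R_\ell\in\CL$ and $\varphi_i$ is an atom of $\mu_{R_i}$ for each $i$, there is a separated system $(\pi_i)$ such that
\[
\sum_i\varphi_i(c_i)=0\ \Longrightarrow\ \sum_i\pi_i(c_i)=0\qquad\text{for all }c_i\in R_i.
\]
\end{lmm}

\begin{proof}
We may assume that $\CL$ is closed under intersection and contains $0$ and $X$. Let $T_1,T_2,\dots$ be a finite sequence made of $\ell\dim X+1$ \emph{rounds}, each of which lists all nonzero members of $\CL$. We start from the point mass $\delta_0$ and modify the measure in steps.

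At step $n$, let $\mathcal U_n=\{U\in\CL:T_n\not\subset U\}$. For every $U\in\mathcal U_n$, and every restriction $\chi$ of a current atom to $T_n$, choose $h_{n,\chi,U}\in X^*$ vanishing on $U$. We require the values of all these maps on bases of the quotients $X/U$, over all $n$, $\chi$ and $U$, to be linearly independent over $\Q$. Now replace each point mass $\delta_\varphi$ by
\begin{equation}\label{eq:step}
\sum_{\emptyset\ne\CJ\subset\mathcal U_n}(-1)^{|\CJ|+1}\,\delta_{\varphi+\sum_{U\in\CJ}h_{n,\chi,U}},\qquad\chi=\varphi|_{T_n}.
\end{equation}
This preserves the total mass. Let $\mu$ be the final measure.

Consider the effect of step $n$ on the marginal on $R\in\CL$. Suppose that $T_n\not\subset R$. Then $R\in\mathcal U_n$ and $h_{n,\chi,R}$ vanishes on $R$. So for nonempty $\CJ\not\ni R$, the terms $\CJ$ and $\CJ\cup\{R\}$ cancel in the marginal. Only the term $\CJ=\{R\}$ remains, and the marginal is unchanged. If instead $T_n\subset R$, then $\chi$ is determined by $\varphi|_R$, so the marginal itself evolves by the rule \eqref{eq:step}.

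Consequently each atom $\varphi_i$ of $\mu_{R_i}$ is the last term of a sequence $0=\varphi_i^{(0)},\varphi_i^{(1)},\dots$ of maps on $R_i$, with $\varphi_i^{(n)}=\varphi_i^{(n-1)}$ if $T_n\not\subset R_i$, and otherwise
\[
\varphi_i^{(n)}=\varphi_i^{(n-1)}+\sum_{U\in\CJ_{i,n}}h_{n,\chi_{i,n},U}\big|_{R_i},\qquad\chi_{i,n}=\varphi_i^{(n-1)}\big|_{T_n},\quad\emptyset\ne\CJ_{i,n}\subset\mathcal U_n.
\]
Let $\CN_n=\{(c_i)\in\bigoplus R_i:\sum\varphi_i^{(n)}(c_i)=0\}$. By the linear independence of the chosen values, we have $\CN_n\subset\CN_{n-1}$, and every $(c_i)\in\CN_n$ satisfies
\begin{equation}\label{eq:inU}
\sum_{j\in I_n(\chi,U)}c_j\in U,\qquad\text{where }I_n(\chi,U)=\{j:\ T_n\subset R_j,\ \chi_{j,n}=\chi,\ U\in\CJ_{j,n}\},
\end{equation}
for all $\chi$ and $U$. The dimension of $\CN_n$ drops at most $\ell\dim X$ times. Hence there is a round none of whose steps changes this space. Call its value there $\CN$, and let $\pi_i$ be the map $\varphi_i^{(n)}$ just before that round. The required implication holds because the spaces $\CN_n$ decrease.

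It remains to check \eqref{eq:sep}. Given a nonzero $t\in R_i$, let $T\subset R_i$ be the smallest member of $\CL$ containing $t$. Let $n$ be the step of our round with $T_n=T$. Pick $U\in\CJ_{i,n}$, and let $I=I_n(\chi_{i,n},U)$, which contains $i$. For $j\in I$ we have $\varphi_j^{(n-1)}(t)=\varphi_i^{(n-1)}(t)$. Since $\CN_{n-1}=\CN$, this gives $t\in T_{ij}$.

So if \eqref{eq:sep} failed, then $\CN=\CN_n$ would contain a vector with $c_i=t$ and with $c_j=0$ for all other $j\in I$. By \eqref{eq:inU} we would have $t\in U$, and hence $T\subset U$. This contradicts $U\in\mathcal U_n$.
\end{proof}

\subsection{From separation to the tree condition}

\begin{lmm}\label{lem:tree}
If $(\pi_i)$ is separated, then the $R_i$ have ordered bases $(c_{i,a})_a$ such that any rational dependence $\sum m_{i,a}\pi_i(c_{i,a})=0$ satisfies $\sum_{\tau(i,a)=\tau}m_{i,a}=0$ for every label $\tau$.
\end{lmm}

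\begin{proof}
We have $T_{ij}=T_{ji}$, $T_{ii}=R_i$ and $T_{ij}\cap T_{il}\subset T_{jl}$. Suppose that $t\in T_{ij}\setminus T_{il}$ and $t'\in T_{il}\setminus T_{ij}$. Then $t+t'$ lies in neither space, while $\pi_i(t+t')=\pi_j(t)+\pi_l(t')$. This contradicts \eqref{eq:sep}. Hence the spaces $T_{ij}$ with $i$ fixed, together with $0$, form a chain $\mathcal C_i$ ending in $R_i$.

If $T_{il}\subsetneq T_{ij}$, then $T_{jl}\cap T_{ij}=T_{il}$. The spaces $T_{jl}$ and $T_{ij}$ are comparable, so $T_{jl}=T_{il}$. Thus the chains $\mathcal C_i$ and $\mathcal C_j$ agree up to and including $T_{ij}$.

For each pair of subspaces $T'\subsetneq T$, fix an ordered basis of a complement of $T'$ in $T$. Concatenating these along $\mathcal C_i$ gives an ordered basis of $R_i$. The bases of $R_i$ and $R_j$ then begin with the same basis of $T_{ij}$. Declare $(i,a)\sim(j,a)$ when $a\le\dim T_{ij}$. This is an equivalence relation, and equivalent pairs have the same label and the same value $\pi_i(c_{i,a})$. It suffices to show that the values of the distinct classes are linearly independent over $\Q$.

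Take a nontrivial dependence among them, and a pair $(i,a)$ whose class has a nonzero coefficient, with $a$ maximal. The classes of $(i,1),\dots,(i,a)$ contribute $\pi_i(t)$ for some $t\in R_i$ outside the span of $c_{i,1},\dots,c_{i,a-1}$. Any other class with a nonzero coefficient contains a pair $(j,b)$ with $\dim T_{ij}<b\le a$, so that $t\notin T_{ij}$. This contradicts \eqref{eq:sep}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}

Sufficiency is Theorem \ref{thm:exist}, so suppose that the tree condition fails. Let $X$ be the direct sum of the spaces $\Q^k$ over the distinct lengths $k$ of the $\CP_i$. Let $\CL$ consist of the spaces $\sigma R_i$, where $\sigma$ runs over the permutations of the $k_i$ coordinates. Take $\mu$ from Lemma \ref{lem:measure}.

For every choice of permutations $\sigma_i$ and atoms $\varphi_i$ of $\mu_{\sigma_iR_i}$, there are $c_i\in R_i^\Z$ with
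\begin{equation}\label{eq:witness}
\sum_iD_i(c_i)\in V_\Z\qquad\text{and}\qquad\sum_i\varphi_i(\sigma_ic_i)\ne0.
\end{equation}
Otherwise, after clearing denominators, $\sum D_i(c_i)\in V$ would imply $\sum\varphi_i(\sigma_ic_i)=0$ for all $c_i\in R_i$. Lemmas \ref{lem:measure} and \ref{lem:tree} would then give the tree condition for the orderings $\sigma_i$. Fix one such tuple $(c_i)$ for each of the finitely many choices. After dilating $\mu$ by a small positive real number, we may assume that none of the nonzero sums in \eqref{eq:witness} is an integer.

Let $\psi$ be a smooth probability density on $\T$ supported in $\|q\|\le\rho$, with $\rho$ small. For each length $k$, push $\mu$ forward to $(\Q^k)^*=\R^k$ and then to $\T^k$. Average the result over permutations of the coordinates and convolve with $\psi^{\otimes k}$. This gives a smooth symmetric real function $\Theta_k$ of mean $1$. Its Fourier coefficient $\widehat\Theta_k(c)$ depends only on $k$ and the type of $c$.

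Each type occurs among the relations of the $\CP_i$ for at most two lengths. By linear interpolation in $k$, we can therefore choose $\Phi_0,\Phi_1$ with $\Phi_0(c)+k_i\Phi_1(c)=\widehat\Theta_{k_i}(c)$ for all $i$ and all nonzero $c\in R_i^\Z$. The series \eqref{eq:Psi} then converge absolutely, and
\[
1+\Psi_i(\lambda)=\int_{H_{R_i}}\Theta_{k_i}(q+v)\,dv,\qquad q=\big(\lambda(P_j^2)\big)_j,
\]
where the $P_j$ are the terms of $\CP_i$.

The integral over $H_{R_i}$ of a translate of $\psi^{\otimes k_i}$ depends only on the translation modulo $H_{R_i}$. So the right-hand side is a linear combination of such integrals, indexed by the permutations $\sigma$ and the atoms of $\mu_{\sigma R_i}$. If $\Psi_i(\lambda)\ge0$, one of these integrals is nonzero. Hence there are a permutation $\sigma_i$ and an atom $\varphi_i$ of $\mu_{\sigma_iR_i}$ with
\[
\|\lambda(D_i(c))-\varphi_i(\sigma_ic)\|\le\rho\|c\|_1\qquad\text{for all }c\in R_i^\Z.
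\]

Suppose that this holds for every $i$ and that $\lambda$ vanishes on $V_\Z$. Summing over the tuple chosen in \eqref{eq:witness} gives
\[
\Big\|\sum_i\varphi_i(\sigma_ic_i)\Big\|\le\rho\sum_i\|c_i\|_1,
\]
which is false when $\rho$ is small enough. Thus $\min_i\Psi_i(\lambda)<0$ for every $\lambda$ vanishing on $V_\Z$. By Proposition \ref{prop:prescribe} the family is not simultaneously popular, and Theorem \ref{thm:converse} follows.

\begin{thebibliography}{99}

\bibitem{A22} D. Altman, \emph{Local aspects of the Sidorenko property for linear equations}, arXiv:2210.17493.

\bibitem{BHK} V. Bergelson, B. Host and B. Kra, \emph{Multiple recurrence and nilsequences}, with an appendix by I. Ruzsa, Invent. Math. 160 (2005), 261--303.

\bibitem{BL96} V. Bergelson and A. Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. 9 (1996), 725--753.

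\bibitem{BL07} V. Bergelson and A. Leibman, \emph{Distribution of values of bounded generalized polynomials}, Acta Math. 198 (2007), 155--230.

\bibitem{CS} P. Candela and O. Sisask, \emph{Convergence results for systems of linear forms on cyclic groups and periodic nilsequences}, SIAM J. Discrete Math. 28 (2014), 786--810.

\bibitem{CDH} D. Conlon, D. Dong and G.-D. Hong, \emph{Simultaneous popular polynomial differences over finite fields}, arXiv:2607.10051.

\bibitem{FPZ} J. Fox, H. T. Pham and Y. Zhao, \emph{Common and Sidorenko linear equations}, Q. J. Math. 72 (2021), 1223--1234.

\bibitem{G05} B. Green, \emph{A Szemer\'edi-type regularity lemma in abelian groups, with applications}, Geom. Funct. Anal. 15 (2005), 340--376.

\bibitem{GT10} B. Green and T. Tao, \emph{An arithmetic regularity lemma, an associated counting lemma, and applications}, in: An irregular mind, Bolyai Soc. Math. Stud. 21 (2010), 261--334.

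\bibitem{GT12} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. 175 (2012), 465--540.

\bibitem{GG} A. Guo and H. Guo, \emph{Quantitative bounds for simultaneous popular polynomial differences over prime fields}, arXiv:2612.28280.

\bibitem{H} G.-D. Hong, \emph{Simultaneous popular polynomial differences in higher dimensions}, arXiv:2610.30335.

\bibitem{KLM} N. Kam\v{c}ev, A. Liebenau and N. Morrison, \emph{Towards a characterisation of Sidorenko systems}, arXiv:2107.14413.

\bibitem{K23} B. Kuca, \emph{On several notions of complexity of polynomial progressions}, Ergodic Theory Dynam. Systems 43 (2023), 1269--1323.

\bibitem{M21} F. Manners, \emph{True complexity and iterated Cauchy--Schwarz}, arXiv:2109.05731.

\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, in: Surveys in combinatorics, London Math. Soc. Lecture Note Ser. 141 (1989), 148--188.

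\bibitem{P19} S. Peluse, \emph{On the polynomial Szemer\'edi theorem in finite fields}, Duke Math. J. 168 (2019), 749--774.

\bibitem{SSZ} A. Sah, M. Sawhney and Y. Zhao, \emph{Patterns without a popular difference}, Discrete Anal. 2021, Paper No. 8.

\bibitem{SZ} X. Shao and W. Zhang, \emph{Simultaneous popular differences for polynomial and linear progressions in finite fields}, arXiv:2610.28226.

\end{thebibliography}

\end{document}
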